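\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\title{The spectrum of Takagi-type functions on beta-expansion cylinders for all bases and all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For $\beta>1$ and $\alpha>0$, consider the sum of the normalized tents on all beta-expansion cylinders, with weight $\beta^{-\alpha n}$ at order $n$. Nicolay computed its multifractal spectrum under two assumptions: $\alpha\le1$, and finiteness of the upper decay rate $\lambda(\beta)$ of the remainders of $1$. We remove both. Apart from the parabola $\beta=\alpha=2$, the H\"older exponents fill the interval from $\min\{1,\alpha/(1+\lambda(\beta))\}$ to $\alpha$. Unless this interval is a point, the spectrum increases affinely from $0$ to $1$ on it. Every nonempty level set has packing dimension $1$. We also determine the exponent at every point. For $\alpha>1$, changes of slope of different tents may cancel. We prove that, for each base, this affects the exponents only for a set of $\alpha$ of Hausdorff dimension zero, which is empty for almost every base.
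\end{abstract}

\noindent Keywords: Takagi-type functions; beta-expansions; pointwise H\"older regularity; multifractal spectrum; packing dimension.\\
\noindent 2020 MSC: 26A16; 28A80, 37E05, 11A63.

\section*{Introduction}
With $\phi(t)=\dist(t,\mathbb Z)$, the series
\[
 \sum_{n\ge0}2^{-\alpha n}\phi(2^nx)
\]
defines a continuous function for every $\alpha>0$, which is Takagi's function when $\alpha=1$. Its behaviour changes at that value. For $\alpha\le1$, all points have H\"older exponent $\alpha$. For $\alpha>1$, the sum has a dense set of corners and is multifractal, except at $\alpha=2$, where the corners cancel and the sum is $2x(1-x)$; see Ben Slimane \cite{BS} and Allaart \cite{Allaart}.

Nicolay \cite{Nicolay} recently carried the construction over to a real base $\beta>1$. If $\CC_n$ is the family of closed cylinders of order $n$ of the beta-expansion, and $\tau_I$ is the tent of height $1/2$ on $I$, his function is
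\[
 \TT_{\beta,\alpha}(x)=\sum_{n\ge0}\beta^{-\alpha n}\sum_{I\in\CC_n}\tau_I(x).
\]
The shortest cylinders are described by a parameter $\lambda(\beta)\in[0,\infty]$. Nicolay finds the pointwise exponents when $\alpha\le1$, and the spectrum when, in addition, $\lambda(\beta)<\infty$. The second condition excludes a residual set of bases.

We compute the spectrum for all values of the two parameters (Theorem~\ref{thm:spectrum}). Put
\[
 h_0=\min\Bigl\{1,\frac{\alpha}{1+\lambda(\beta)}\Bigr\}.
\]
If $(\beta,\alpha)\ne(2,2)$, the set of exponents is $[h_0,\alpha]$. When $h_0<\alpha$, the points with exponent $u$ form a set of Hausdorff dimension $(u-h_0)/(\alpha-h_0)$ and of packing dimension $1$. Thus the parabola is the only exception in the whole family. The transition that occurs at $\alpha=1$ in base $2$ occurs in general at $\alpha=1+\lambda(\beta)$: below this value the spectrum is produced by short cylinders, and above it by corners.

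Two difficulties appear when $\alpha>1$. First, the upper bound on the exponent in \cite{Nicolay} comes from the deviation of the graph from a chord, which does not control approximation by polynomials of degree two or more. We replace it by an estimate valid in every degree and on every cylinder (Proposition~\ref{prop:poly}). This leads to a formula for the exponent at every point (Theorem~\ref{thm:pointwise}). Second, a tent changes slope upwards at its endpoints and downwards at its midpoint, so tents of different orders can cancel, exactly or approximately. We show that cancellation can be ignored at all points simultaneously, unless $\alpha$ belongs to a set $\NN_\beta$ of Hausdorff dimension zero (Theorem~\ref{thm:exceptional}). This set is empty for almost every base, but not for every base (Section~\ref{sec:examples}).

Several ideas come from earlier work. The chord inequality and the quantity $\delta_n(x)$ are taken from \cite{Nicolay}. So is the plan of the lower bound for the dimension, which combines a theorem of Bugeaud and Wang \cite{BW} on full cylinders with the mass transference principle of Beresnevich and Velani \cite{BV}. The way in which dense jumps produce an affine spectrum is familiar from Jaffard's analysis of L\'evy's function \cite{Jaffard}; here the jumps are those of the derivative. For self-affine functions, the polynomial exception and the cancellation of corners are treated by Dubuc \cite{Dubuc} and Allaart \cite{Allaart}. Section~\ref{sec:comparison} specifies which cases of our spectrum were known. Suzuki \cite{Suzuki} studies a different Takagi function for real bases, which we do not consider.

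\section{The family and its cylinders}\label{sec:cylinders}
Fix $\beta>1$ and $\alpha>0$, and let $T(x)=\beta x-\lfloor\beta x\rfloor$ on $[0,1]$. The points of $[0,1)$ sharing their first $n$ digits $\lfloor\beta T^{i-1}(x)\rfloor$, $1\le i\le n$, form a half-open interval. The closures of these intervals are the cylinders of order $n$. They form a partition $\CC_n$ of mesh at most $\beta^{-n}$, with $\CC_0=\{[0,1]\}$, and these partitions are nested. One interval may occur at several orders, so a cylinder $I$ is always considered together with its order $n(I)$. It is \emph{full} if $|I|=\beta^{-n(I)}$. Set
\[
 \tau_I(x)=\frac{\dist(x,\mathbb R\setminus I)}{|I|},\qquad
 A_I=\beta^{-\alpha n(I)},\qquad \sigma_I=\frac{A_I}{|I|},\qquad
 f=\TT_{\beta,\alpha}=\sum_IA_I\tau_I .
\]
The series converges uniformly, and $A_I\tau_I$ has slopes $\pm\sigma_I$ on $I$.

The H\"older exponent $h(x)$ is the supremum of the $s>0$ such that $f(y)-P(y-x)=O(|y-x|^s)$ on $[0,1]$ for some polynomial $P$ of degree less than $s$; it is zero if there is no such $s$. We write
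\[
 X_u=\{x\in[0,1]:h(x)=u\},\qquad D(u)=\dim_HX_u,
\]
with $\dim_H\varnothing=-\infty$. Balls $B(x,r)$ are closed and relative to $[0,1]$. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on fixed parameters, including the point $x$ in a pointwise statement, but not on orders, scales or cylinders.

Let $R_j=T^j(1)$ and $\ell_j=\beta^{-j}R_j$ for $j\ge0$. As in \cite{Nicolay}, put
\[
 \lambda=\lambda(\beta)=\limsup_{j\to\infty}\frac{-\log_\beta R_j}{j}\in[0,\infty]
\]
if no $R_j$ vanishes, and $\lambda=0$ otherwise. We write $L=1+\lambda$, with $1/\infty=0$.

For a cylinder $I$ of order $n$ with left endpoint $a$, let $\psi_I(t)=a+\beta^{-n}t$. Then $I=\psi_I([0,R])$ with $R=\beta^n|I|$, and $T^n\circ\psi_I$ is the identity on $[0,R)$. Hence the subcylinders of $I$ of \emph{depth} $i$, that is, of order $n+i$, are the nondegenerate intervals
\begin{equation}\label{eq:sub}
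 \psi_I(J\cap[0,R]),\qquad J\in\CC_i .
\end{equation}
We call the rightmost one \emph{terminal}. The first lemma collects standard facts; see \cite{Renyi,FW,BW} and \cite[Lemma~3.1]{Nicolay}.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item Every cylinder is the terminal subcylinder of depth $j$ of a full cylinder, for some $j\ge0$ with $R_j>0$. If $R_j>0$, the terminal subcylinder of depth $j$ of a full cylinder of order $m$ has length $\beta^{-m}\ell_j$.
\item If $L<L'<\infty$, then $\ell_j\gtrsim\beta^{-L'j}$ whenever $R_j>0$, and $|I|\gtrsim\beta^{-L'n(I)}$ for every cylinder $I$.
\item The number of cylinders of order $n$, and the number of full ones, are both $\asymp\beta^n$.
\item For $m\ge1$ and $x\in[0,1]$, the ball $B(x,(m+1)\beta^{-m})$ contains a full cylinder of order $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sub}, a cylinder of order $n$ and length $\beta^{-n}R$ splits into $\lfloor\beta R\rfloor$ full cylinders, followed by one of length $\beta^{-n-1}T(R)$ if $T(R)>0$. This gives (1) by induction, and (2) follows from the definition of $L$.

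Let $\nu_n\le\beta^n$ be the number of full cylinders of order $n$. It is nondecreasing in $n$. By (1), for every $j_0\ge1$,
\[
 \beta^n\le\#\CC_n\le\sum_{m\le n}\nu_m\le j_0\nu_n+\beta^n\sum_{j\ge j_0}\beta^{-j}.
\]
Choosing $j_0$ so that the last series is at most $1/2$ proves (3).

Bugeaud and Wang \cite[Theorem~1.2]{BW} prove that any $m+1$ consecutive cylinders of order $m$ include a full one. There are at least $m+1$ cylinders of order $m$, since the first cylinder splits at each step. To obtain (4), take $m+1$ consecutive ones whose union contains $x$.
\end{proof}

\emph{From now on we assume that $(\beta,\alpha)\ne(2,2)$.} This assumption enters only through the next lemma. Call $p\in(0,1)$ a \emph{corner} if
\[
 \liminf_{t\downarrow0}\frac{|f(p+t)+f(p-t)-2f(p)|}{t}>0 .
\]
At a corner, $f$ has no finite derivative, and so $h(p)\le1$.

\begin{lemma}\label{lem:corners}
The function $f$ has infinitely many corners.
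\end{lemma}
\begin{proof}
Suppose that $p\in(0,1)$ is an endpoint of some cylinder and the midpoint of none. Let $m$ be the first order at which it is an endpoint. The terms of order less than $m$ are affine near $p$. Those of order $m$ contribute $ct$, with $c>0$, to $f(p+t)+f(p-t)-2f(p)$ for small $t$. Later terms are nonnegative and vanish at $p$. Thus $p$ is a corner. We exhibit infinitely many such points when $\beta\ne2$.

If no integer power of $\beta$ equals $2$, take $p=\beta^{-i}$, $i\ge1$. The cylinders containing $p$ in their interior are $[0,\beta^{-n}]$, $n<i$, and $p\ne\beta^{-n}/2$.

If $\beta^q=2$ for an integer $q\ge2$, then $[1/\beta,1]\in\CC_1$. Let $m$ be the first order at which this interval is split. Its length is at most $\beta^{1-m}<2\beta^{-m}$, so it splits into a full cylinder and a strictly shorter one. The division point $e$ is therefore not its midpoint. Take $p=\beta^{-i}e$, $i\ge0$, which is an endpoint by \eqref{eq:sub}. The cylinders containing $p$ in their interior are $\beta^{-i}[1/\beta,1]$ and $[0,\beta^{-n}]$, $n\le i$. The midpoints of the latter are integer powers of $\beta$, whereas $\beta^{-i-1}<p<\beta^{-i}$. So $p$ is not a midpoint.

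Finally, let $\beta=2$, $w=2^{1-\alpha}$ and $p=2^{-i}$, $i\ge1$. For small $t>0$,
\[
 \frac{f(p+t)+f(p-t)-2f(p)}{t}=-2w^{i-1}+2\sum_{n\ge i}w^n\,\frac{\phi(2^nt)}{2^nt}.
\]
Each quotient in the sum lies in $[0,1]$ and tends to $1$. The limit is thus $2w^{i-1}(\sum_{n\ge1}w^n-1)$, possibly $+\infty$. It vanishes only for $w=1/2$, that is, for $\alpha=2$.
\end{proof}

On a full cylinder, $f$ is a rescaled copy of itself plus the tents of lower order. The next lemma finds a piece of such a copy on which those tents are affine.

\begin{lemma}\label{lem:copy}
There are corners $p_0,\ldots,p_M$ and closed intervals $V_i\subset(0,1)$ of positive length, centred at $p_i$, with the following property. Every full cylinder $J$ of order $n$ contains a full cylinder $J'$ of order $m=n+\lceil\log_\beta(n+1)\rceil$ such that
\[
 f\circ\psi_{J'}-\beta^{-\alpha m}f
\]
is affine on at least one of the $V_i$.
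\end{lemma}
\begin{proof}
Put $l=m-n$. The interior of $J$ contains at most $n+\sum_{i<l}\#\CC_i\lesssim\beta^l$ midpoints of cylinders of order less than $m$. On the other hand, $J$ contains $\gtrsim\beta^l$ full cylinders of order $m$. One of these, $J'$, has at most $M$ such midpoints in its interior, where the integer $M$ depends only on $\beta$. By \eqref{eq:sub}, the terms of order at least $m$ contribute exactly $\beta^{-\alpha m}f$ to $f\circ\psi_{J'}$. The difference is therefore piecewise affine with at most $M$ break points in $(0,1)$. It suffices to fix $M+1$ corners, by Lemma~\ref{lem:corners}, and pairwise disjoint intervals centred at them.
\end{proof}

\section{Pointwise regularity}\label{sec:pointwise}
For a continuous function $g$ on a compact interval $J$ and an integer $N\ge1$, let
\[
 E_N(g;J)=\min_{\deg P\le N}\ \max_{J}|g-P| .
\]
We use the scales $r_k=\beta^{-k}$, $k\ge1$, and two standard implications:
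\begin{align}
 0<s<h(x)&\ \Longrightarrow\ E_N(f;B(x,r))\lesssim r^s\text{ for some }N,\label{eq:direct}\\
 E_1(f;B(x,r_k))\lesssim r_k^s,\quad s>0,\ s\ne1&\ \Longrightarrow\ h(x)\ge s.\label{eq:converse}
\end{align}
The first follows from the definition. For the second, let $P_k$ be the best affine approximations. Then $|P_k(x)-f(x)|\lesssim r_k^s$ and $|P_{k+1}'-P_k'|\lesssim r_k^{s-1}$. Hence $|P_k'-v|\lesssim r_k^{s-1}$, with $v=\lim P_k'$ if $s>1$ and $v=0$ if $s<1$. It follows that $|f(y)-f(x)-v(y-x)|\lesssim r_k^s$ on $B(x,r_k)$, as required.

\begin{lemma}\label{lem:spline}
If $S$ is continuous and piecewise affine on $J$, with at most $q$ pieces, then
\[
 E_1(S;J)\le C_Nq^NE_N(S;J),
\]
where $C_N$ depends only on $N$.
\end{lemma}
\begin{proof}
Let $P$ attain $E=E_N(S;J)$. On some interval $J'\subset J$ of length at least $|J|/q$, the function $S$ agrees with an affine function $Q$, so $|P-Q|\le E$ on $J'$. Lagrange interpolation at $N+1$ equally spaced points of $J'$ gives $|P-Q|\le C_N'q^NE$ on $J$. Thus $|S-Q|\le(1+C_N'q^N)E$ on $J$.
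\end{proof}

\begin{proposition}\label{prop:poly}
For every $N\ge1$, there is $C=C(\beta,\alpha,N)$ such that
\[
 E_N(f;I)\ge(n+2)^{-C}\beta^{-\alpha n}\qquad(n\ge0,\ I\in\CC_n).
\]
\end{proposition}
\begin{proof}
Write $E=E_N(f;I)$, and let $t\ge0$ be the integer with $\beta^{-t-1}<\beta^n|I|\le\beta^{-t}$. By \eqref{eq:sub}, the interval $I$ is a cylinder of each order $n,\ldots,n+t$ and contains a full cylinder of order $n+t+1$. Apply Lemma~\ref{lem:copy} to this full cylinder. Each $E_N(f;V_i)$ is positive because $p_i$ is a corner, so
\begin{equation}\label{eq:small-t}
 E\gtrsim(n+t+2)^{-\alpha}\beta^{-\alpha(n+t)} .
\end{equation}

For large $t$ we argue differently. Let $S$ be the sum of the terms of order at most $n+t$. On $I$, each of them is concave, and $S$ has at most $n+2$ affine pieces. As in \cite[Lemma~1.3]{Nicolay}, the value of $S$ at the midpoint of $I$ exceeds the mean of its values at the endpoints by at least $\beta^{-\alpha n}/2$, the contribution of order $n$. Hence $E_1(S;I)\ge\beta^{-\alpha n}/4$. Since $|f-S|\lesssim\beta^{-\alpha(n+t)}$, Lemma~\ref{lem:spline} gives a constant $C_1$ with
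\[
 \beta^{-\alpha n}\le C_1(n+2)^N\bigl(E+\beta^{-\alpha(n+t)}\bigr).
\]
If $C_1(n+2)^N\beta^{-\alpha t}\le1/2$, this proves the claim. Otherwise $t\lesssim\log(n+2)$, and the claim follows from \eqref{eq:small-t}.
\end{proof}

We now attach three exponents to a point $x\in[0,1]$. The first is that of \cite{Nicolay}:
\[
 \delta_n(x)=\min_{I\in\CC_n}\bigl(|I|+\dist(x,I)\bigr),\qquad
 H(x)=\liminf_{n\to\infty}\frac{\alpha n}{-\log_\beta\delta_n(x)}\in[0,\alpha].
\]
By its definition, for $0<s<H(x)$ and all cylinders $I$,
\begin{equation}\label{eq:heights}
 A_I\lesssim\bigl(|I|+\dist(x,I)\bigr)^s .
\end{equation}

The other two concern tents that are much wider than the scale of observation. A cylinder is \emph{$k$-long} if $|I|>16r_k$; its order is then less than $k$. The \emph{nodes} of a cylinder are its midpoint $c_I$ and those of its endpoints that lie in $(0,1)$. An interval of length at most $8r_k$ meets at most two $k$-long cylinders of each order, hence at most $2k$ in all, and contains at most one node of each. Let
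\[
 F_k=\sum_{I\ k\text{-long}}A_I\tau_I .
\]
This function is piecewise affine. Its distributional second derivative on $(0,1)$ is $\mu_k^+-\mu_k^-$, where, for $W\subset(0,1)$,
\[
 \mu_k^+(W)=\sum_{I\ k\text{-long}}\sigma_I\,\#(\partial I\cap W),\qquad
 \mu_k^-(W)=\sum_{I\ k\text{-long},\ c_I\in W}2\sigma_I .
\]
Up to an affine function, $F_k$ therefore agrees on $B(x,r_k)$ with
\[
 S_{k,x}(y)=\frac12\sum_{p\in B(x,r_k)\cap(0,1)}\bigl(\mu_k^+(\{p\})-\mu_k^-(\{p\})\bigr)\,|y-p| ,
\]
a sum with at most $2k$ nonzero terms. Let $\omega_k(x)$ be the largest slope $\sigma_I$ of a $k$-long cylinder with a node in $B(x,r_k)$, or $0$ if there is none. With the convention $\log0/\log r_k=+\infty$, set
\[
 K(x)=\liminf_{k\to\infty}\frac{\log E_1(S_{k,x};B(x,r_k))}{\log r_k},\qquad
 G(x)=\liminf_{k\to\infty}\frac{\log\bigl(r_k\omega_k(x)\bigr)}{\log r_k}.
\]
Thus $K$ takes the signs of the changes of slope into account. Like $H$, the exponent $G$ involves only the order, length and position of one cylinder at a time.

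\begin{theorem}\label{thm:pointwise}
Let $\beta>1$, $\alpha>0$ and $(\beta,\alpha)\ne(2,2)$. For every $x\in[0,1]$,
\[
 h(x)=\min\{H(x),K(x)\},\qquad K(x)\ge G(x)\ge\min\{1,H(x)\}.
\]
In particular, $h(x)=H(x)$ whenever $H(x)\le1$, and always
\begin{equation}\label{eq:sandwich}
 \min\{H(x),G(x)\}\le h(x)\le H(x)\le\alpha .
\end{equation}
\end{theorem}
\begin{proof}
Let $0<s<h(x)$. A cylinder attaining $\delta_n(x)$ lies in $B(x,\delta_n(x))$. By \eqref{eq:direct} and Proposition~\ref{prop:poly},
\[
 (n+2)^{-C}\beta^{-\alpha n}\lesssim\delta_n(x)^s .
\]
Since $-\log_\beta\delta_n(x)\ge n$, this gives $H(x)\ge s$. Hence $h(x)\le H(x)$.

Next let $0<s<H(x)$ and $y\in B(x,2r_k)$. If $f(y)\ne F_k(y)$, let $I$ be the cylinder of least order that contains $y$ in its interior and is not $k$-long. Then $0\le f(y)-F_k(y)\lesssim A_I$ and $|I|+\dist(x,I)\le18r_k$. By \eqref{eq:heights},
\begin{equation}\label{eq:tail}
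 |f-F_k|\lesssim r_k^s\quad\text{on }B(x,2r_k).
\end{equation}
If also $s<K(x)$ and $s\ne1$, we obtain $E_1(f;B(x,r_k))\lesssim r_k^s$, and $h(x)\ge s$ by \eqref{eq:converse}. Hence $h(x)\ge\min\{H(x),K(x)\}$. Conversely, if $0<s<h(x)$, then \eqref{eq:direct}, \eqref{eq:tail} and Lemma~\ref{lem:spline} give
\begin{equation}\label{eq:flat}
 E_1(F_k;B(x,2r_k))\lesssim k^Nr_k^s
\end{equation}
for some $N$, so $K(x)\ge s$. Since the $F_k$ are uniformly bounded, we also have $K(x)\ge0$. This proves the formula.

The definition of $S_{k,x}$ gives $|S_{k,x}|\le4kr_k\omega_k(x)$ on $B(x,r_k)$, whence $K(x)\ge G(x)$. Finally, let $I$ be $k$-long with a node in $B(x,r_k)$. Then $r_k\sigma_I\le1$, so $G(x)\ge0$. If $0<s<\min\{1,H(x)\}$, then \eqref{eq:heights} gives $r_k\sigma_I\lesssim r_k|I|^{s-1}\le r_k^s$, so $G(x)\ge s$.
\end{proof}

\section{Spectra for all bases}\label{sec:spectra}
We use the mass transference principle \cite[Theorem~3]{BV} in the following form. Let $0<d<1$, $z_i\in[0,1]$ and $\rho_i\to0$. If $\limsup_iB(z_i,\rho_i^d)$ has full Lebesgue measure in $[0,1]$, then $\HH^d(U\cap\limsup_iB(z_i,\rho_i))=\infty$ for every nonempty open interval $U\subset(0,1)$.

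\begin{theorem}\label{thm:spectrum}
Let $\beta>1$, $\alpha>0$ and $(\beta,\alpha)\ne(2,2)$, and put $h_0=\min\{1,\alpha/(1+\lambda(\beta))\}$.
\begin{enumerate}
\item If $\lambda(\beta)=0$ and $\alpha\le1$, then $h(x)=\alpha$ for every $x\in[0,1]$.
\item In all other cases, including $\lambda(\beta)=\infty$, we have $h_0<\alpha$ and
\[
 D(u)=\begin{cases}
 \dfrac{u-h_0}{\alpha-h_0}&\text{if }h_0\le u\le\alpha,\\[2mm]
 -\infty&\text{otherwise.}
 \end{cases}
\]
For $h_0<u<\alpha$ and every nonempty open interval $U\subset(0,1)$, we have $\HH^{D(u)}(U\cap X_u)=\infty$. The set $X_\alpha$ has full Lebesgue measure, and $X_{h_0}$ is a dense $G_\delta$. Each $X_u$ with $h_0\le u\le\alpha$ has packing dimension $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Range of exponents and upper bound.} Let $0<s\le\alpha$ and $h(x)<s$. We claim that, for infinitely many $k$, some cylinder $I$ has an endpoint or its midpoint in $B(x,r_k)$ and satisfies
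\begin{equation}\label{eq:witness}
 A_I\min\{1,r_k/|I|\}\ge r_k^s .
\end{equation}
By \eqref{eq:sandwich}, either $G(x)<s$ or $H(x)<s$. In the first case the claim follows from the definition of $G$. In the second, take $H(x)<s'<s$. For infinitely many $n$, the cylinder $I$ attaining $\delta_n(x)$ has $A_I\ge\delta_n(x)^{s'}$. Choose $k$ with $r_{k+1}<\delta_n(x)\le r_k$. Then $I\subset B(x,r_k)$, $|I|\le r_k$, and $A_I\ge r_k^s$ for large $n$. The claim follows.

Let $\theta=0$ if $h_0=0$, and let $0<\theta<h_0$ otherwise. Then $\beta^{-\alpha j}\lesssim\ell_j^\theta$ whenever $R_j>0$; for $\theta>0$ this is Lemma~\ref{lem:geometry}(2) with $L'=\alpha/\theta$. Write $I$ as the terminal subcylinder of depth $j$ of a full cylinder of order $m$, as in Lemma~\ref{lem:geometry}(1). Since $\theta<1$, inequality \eqref{eq:witness} implies
\[
 r_k^s\le\beta^{-\alpha(m+j)}\Bigl(\frac{r_k}{\beta^{-m}\ell_j}\Bigr)^\theta
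 \lesssim\beta^{-(\alpha-\theta)m}r_k^\theta ,
\]
that is,
\begin{equation}\label{eq:m}
 (\alpha-\theta)m\le(s-\theta)k+O(1).
\end{equation}
For $s<\theta$, this is impossible when $k$ is large. Hence $h_0\le h(x)\le\alpha$ for all $x$, which proves (1).

Assume from now on that $h_0<\alpha$, and let $h_0<s\le\alpha$. Inequality \eqref{eq:witness} also forces $j\le k$. By \eqref{eq:m}, it holds for $\lesssim k\beta^{k(s-\theta)/(\alpha-\theta)}$ cylinders. The set $\{h<s\}$ is contained in the limsup of the balls of radius $r_k$ centred at their endpoints and midpoints. Its dimension is thus at most $(s-\theta)/(\alpha-\theta)$. Letting $\theta\to h_0$ and $s\downarrow u$, we get
\begin{equation}\label{eq:sublevels}
 \dim_H\{h\le u\}\le\frac{u-h_0}{\alpha-h_0}\qquad(h_0\le u<\alpha).
\end{equation}

\emph{Points of small exponent.} Fix $0<d<1$, and put
\[
 u=\alpha d+h_0(1-d),\qquad \rho_n=\bigl((n+1)\beta^{-n}\bigr)^{1/d}.
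\]
We construct an infinite set $\MM$ of orders, and a point $z_J\in J$ for every full cylinder $J$ with order in $\MM$, such that
\begin{equation}\label{eq:targets}
 x\in B(z_J,\rho_{n(J)})\text{ for infinitely many }J\ \Longrightarrow\ h(x)\le u,
\end{equation}
and such that $h(z_J)=h_0$ for all $J$.

Suppose first that $\alpha\le L$. Then $h_0=\alpha/L$ and $L>1$, so no $R_j$ vanishes. Choose $j_i\to\infty$ such that $t_i=-\log_\beta\ell_{j_i}$ satisfies $j_i/t_i\to1/L$. Put $n_i=\lfloor dt_i/(1-d)\rfloor$. Since $t_i\ge j_i$, we may assume that the $n_i$ are positive and strictly increasing. Let $\MM=\{n_i\}$, and let $z_J$ be the right endpoint of $J$. If $J$ has order $n_i$, its terminal subcylinder of depth $j_i$ has length $\beta^{-n_i-t_i}\le\beta^{-n_i/d}\le\rho_{n_i}$. Thus $\delta_{n_i+j_i}\le2\rho_{n_i}$ on $B(z_J,\rho_{n_i})$. A point $x$ in infinitely many of these balls satisfies
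\[
 h(x)\le H(x)\le\lim_{i\to\infty}\frac{\alpha(n_i+j_i)}{n_i/d}=\alpha d+\frac{\alpha}{L}(1-d)=u .
\]
For a fixed $J$ of order $n$, we also have $\delta_{n+j_i}(z_J)\le\beta^{-n-t_i}$ for all $i$, so $h(z_J)=h_0$.

Suppose now that $\alpha>L$, so that $h_0=1$. By Lemma~\ref{lem:geometry}(2), the series $\sum_n\max_{I\in\CC_n}\sigma_I$ converges. Hence $f$ has finite one-sided derivatives everywhere. They differ at each corner $p_i$ of Lemma~\ref{lem:copy}, so $f(p_i+t)$ is the sum of an affine function, a nonzero multiple of $|t|$, and $o(|t|)$. As $|t|$ is not a polynomial on $[-1,1]$, rescaling gives, for each $N$,
\[
 E_N(f;B(p_i,t))\gtrsim t\quad\text{for small }t>0 .
\]
Let $\MM$ consist of all positive integers. For a full cylinder $J$ of order $n$, take $J'$, $m$ and $i$ from Lemma~\ref{lem:copy}, and put $z_J=\psi_{J'}(p_i)$. This point is a corner, so $h(z_J)=1$. Since $m=n+O(\log(n+1))$, we have $\beta^m\rho_n\to0$. For large $n$, it follows that
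\[
 E_N(f;B(z_J,\rho_n))=\beta^{-\alpha m}E_N(f;B(p_i,\beta^m\rho_n))
 \gtrsim\beta^{-(\alpha-1)m}\rho_n=\rho_n^{u+o(1)} .
\]
If $x\in B(z_J,\rho_n)$, this ball is contained in $B(x,2\rho_n)$. Comparison with \eqref{eq:direct} proves \eqref{eq:targets}.

\emph{Lower bound.} Let $Y$ be the union of an increasing sequence of compact Lebesgue null sets $Y_i$, possibly empty. We prove that
\begin{equation}\label{eq:large}
 \HH^d\bigl((U\cap X_u)\setminus Y\bigr)=\infty .
\end{equation}
By Lemma~\ref{lem:geometry}(4), for each $n\in\MM$ the balls $B(z_J,\rho_n^d)$, with $J$ full of order $n$, cover $[0,1]$. Choose $m_1<m_2<\cdots$ in $\MM$ such that $\rho_{m_i}\le1$ and the $2\rho_{m_i}^d$-neighbourhood of $Y_i$ has measure at most $2^{-i}$. Retain the full cylinders $J$ of order $m_i$ for which $B(z_J,\rho_{m_i}^d)$ misses $Y_i$. By the Borel--Cantelli lemma, the limsup of the retained balls has full measure. Let $Z$ be the limsup of the corresponding balls $B(z_J,\rho_{m_i})$. Mass transference gives $\HH^d(U\cap Z)=\infty$. Moreover, $Z\cap Y=\varnothing$, and $Z\subset\{h\le u\}$ by \eqref{eq:targets}. By \eqref{eq:sublevels}, the set $\{h<u\}$ is a countable union of sets of dimension less than $d$, so it is $\HH^d$-null. This proves \eqref{eq:large}, and with it $D(u)=d$.

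\emph{Extreme exponents and packing dimension.} By \eqref{eq:sublevels}, $X_\alpha$ has full measure and $\dim_HX_{h_0}\le0$. The set $X_{h_0}$ contains the points $z_J$, which are dense. For rational $s>h_0$ and an integer $q\ge1$, consider the points $x$ at which $|f(y)-P(y-x)|\le q|y-x|^s$ holds on $[0,1]$ for some $P$ of degree less than $s$ with coefficients in $[-q,q]$. They form a closed set, and the union of these sets is $\{h>h_0\}$. So $X_{h_0}$ is a dense $G_\delta$.

A set of packing dimension less than $1$ is covered by countably many compact sets of upper box dimension less than $1$. It is therefore contained in a set $Y$ as above. This is impossible for $X_u$: by \eqref{eq:large} if $h_0<u<\alpha$, by Baire's theorem if $u=h_0$, and by full measure if $u=\alpha$.
\end{proof}

\begin{remark}
Parry, Pisot and Salem bases have $\lambda=0$ \cite[Section~3]{Nicolay}. For these bases and $\alpha>1$, the spectrum is thus $(u-1)/(\alpha-1)$ on $[1,\alpha]$, the parabola excepted.

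At the other extreme, $\lambda=\infty$ gives $D(u)=u/\alpha$ on $[0,\alpha]$, so $f$ satisfies no H\"older condition on any interval, however large $\alpha$ is. This case is residual in $(1,\infty)$. Indeed, the bases for which $R_j$ eventually vanishes form a countable dense set \cite{Parry}. By induction on $j$, $R_j(\beta')$ tends to $R_j(\beta)$ from above as $\beta'\downarrow\beta$. For each $q$, the set of bases with $R_j<\beta^{-qj}$ for some $j\ge q$ therefore contains a dense open set. On the intersection of these sets, $\lambda=\infty$ with countably many exceptions.
\end{remark}

\section{Cancellation and exceptional exponents}\label{sec:cancellation}
We now ask when $K$ can be replaced by $G$ in Theorem~\ref{thm:pointwise}, giving
\begin{equation}\label{eq:geometric}
 h(x)=\min\{H(x),G(x)\}\quad\text{for every }x\in[0,1].
\end{equation}
Let $\NN_\beta$ be the set of $\alpha>0$, with $(\beta,\alpha)\ne(2,2)$, for which \eqref{eq:geometric} fails. A \emph{$k$-window} is a closed interval $W\subset(0,1)$ of length at most $4r_k$. Failure of \eqref{eq:geometric} forces almost exact cancellation in a sequence of windows.

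\begin{lemma}\label{lem:windows}
If $\alpha\in\NN_\beta$, then $\alpha>1$, and there are $\varepsilon>0$ and, for infinitely many $k$, a $k$-window $W$ such that
\begin{equation}\label{eq:cancel}
 \mu_k^-(W)\gtrsim r_k^{\alpha-1-\varepsilon},\qquad
 \frac{\mu_k^+(W)}{\mu_k^-(W)}=1+O(r_k^\varepsilon).
\end{equation}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:pointwise}, some $x$ satisfies $1\le G(x)<h(x)\le H(x)\le\alpha$.

Suppose that $x\in\{0,1\}$. A node $p\in B(x,r_k)$ of a $k$-long cylinder $I$ cannot be its midpoint. The segment from $x$ to $p$ therefore contains a cylinder of order $n(I)$. Applying \eqref{eq:heights} to that cylinder gives $r_k\sigma_I\le A_I\lesssim r_k^s$ for $0<s<H(x)$. Thus $G(x)\ge H(x)$, a contradiction.

So $x\in(0,1)$. Choose $G(x)<s'<s<h(x)$, and take $k$ large. Each of $[x-2r_k,x-r_k]$ and $[x+r_k,x+2r_k]$ contains an interval of length $r_k/(2k+1)$ whose interior contains no node of a $k$-long cylinder. Let $y_-$ and $y_+$ be their centres, and $W=[y_-,y_+]$. By \eqref{eq:flat}, the slopes of $F_k$ on these two intervals are within $O(k^{N+1}r_k^{s-1})$ of the slope of one affine function. Hence
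\[
 |\mu_k^+(W)-\mu_k^-(W)|=|F_k'(y_+)-F_k'(y_-)|\lesssim k^{N+1}r_k^{s-1}.
\]
Since $W\supset B(x,r_k)$, we have $\mu_k^+(W)+\mu_k^-(W)\ge\omega_k(x)\ge r_k^{s'-1}$ for infinitely many $k$. Any $0<\varepsilon<s-s'$ now gives \eqref{eq:cancel}.
\end{proof}

The next lemma is a covering estimate in parameter space, of the kind used by Persson and Schmeling \cite{PS} and by Li, Persson, Wang and Wu \cite{LPWW}. We include the short proof of the version we need.

\begin{lemma}\label{lem:typical}
For almost every $\beta>1$, every cylinder endpoint $e\in[0,1)$ and every $\eta>0$ satisfy $\inf_{j\ge0}\beta^{\eta j}|R_j-2e|>0$.
\end{lemma}
\begin{proof}
Such an endpoint is a finite sum $e(\beta)=\sum_{i\ge1}w_i\beta^{-i}$ with nonnegative integer digits. By countability, we may fix these digits and $\eta$, and restrict $\beta$ to an interval $[b_0,b_1)$ with $1<b_0<b_1<b_0^{1+\eta}$. Let $a_1,\ldots,a_j$ be the first digits of $1$ in base $\beta$, where $j\ge1$. Then $\sum_{i=l+1}^ja_ib_1^{l-i}<1$ for $0\le l<j$. So this word defines a cylinder in base $b_1$, and there are $\lesssim b_1^j$ possible words. We have
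\[
 \beta^{-j}\bigl(R_j-2e(\beta)\bigr)=1-\sum_{i=1}^ja_i\beta^{-i}-2\beta^{-j}e(\beta).
\]
For a fixed word, the right-hand side has derivative at least $b_1^{-2}$ on $[b_0,b_1)$, because $a_1\ge1$. The bases with $|R_j-2e(\beta)|\le\beta^{-\eta j}$ thus have measure $\lesssim b_1^jb_0^{-(1+\eta)j}$, which is summable. Almost every base satisfies this inequality for only finitely many $j$. Finally, an equality $R_j=2e(\beta)$ with $j\ge0$ forces $\beta$ to be algebraic.
\end{proof}

\begin{theorem}\label{thm:exceptional}
\begin{enumerate}
\item For every $\beta>1$, the set $\NN_\beta$ is contained in $(1,\infty)$ and is empty or of Hausdorff dimension zero.
\item For every $\alpha_0>1+\lambda(\beta)$, the set $\NN_\beta\cap[\alpha_0,\infty)$ is finite.
\item For Lebesgue almost every $\beta>1$, the set $\NN_\beta$ is empty.
\end{enumerate}
\end{theorem}
\begin{proof}
Call a $k$-window $W$ \emph{mixed} if $\mu_k^+(W)$ and $\mu_k^-(W)$ are both positive. This notion does not depend on $\alpha$. If $W$ contains the midpoint of a $k$-long cylinder of order $n$, it lies in the interior of that cylinder and contains no endpoint of order at most $n$. Consequently, \emph{every order contributing to $\mu_k^-(W)$ is smaller than every order contributing to $\mu_k^+(W)$.} For a mixed window, consider
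\[
 \Phi_W(\alpha)=\log_\beta\frac{\mu_k^-(W)}{\mu_k^+(W)}
\]
as a function of $\alpha\in\mathbb R$. Its derivative is a weighted mean of the orders in $\mu_k^+(W)$ minus a weighted mean of those in $\mu_k^-(W)$. Thus $\Phi_W'\ge1$, so $\Phi_W$ has a unique zero $\alpha_W$, and
\begin{equation}\label{eq:transversal}
 |\alpha-\alpha_W|\le|\Phi_W(\alpha)| .
\end{equation}

We count these zeros for a given $k$. Let $I$ be the $k$-long cylinder of least order $n$ with midpoint in $W$. Write $|I|=\beta^{-n}R_j$, where $0\le j\le n<k$. All contributing cylinders are subcylinders of $I$. By \eqref{eq:sub}, they are the images under $\psi_I$ of the intervals $J\cap[0,R_j]$, $J\in\CC_i$, $i\ge0$, that have length greater than $16\beta^{n-k}$ and have an endpoint or their midpoint in $W'=\psi_I^{-1}(W)$. The corresponding slopes are
\begin{equation}\label{eq:slopes}
 \beta^{-(\alpha-1)n}\,\frac{\beta^{-\alpha i}}{|J\cap[0,R_j]|}.
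\end{equation}
The interval $W'$ lies within distance $4\beta^{n-k}$ of $R_j/2$. That neighbourhood contains at most $2k$ endpoints and midpoints of intervals $J\cap[0,R_j]$ of length greater than $16\beta^{n-k}$, and these points depend only on $k,n,j$. So $\Phi_W$ is determined by $n$, $j$, and the first and last of these points in $W'$. The set $Z_k$ of the zeros $\alpha_W$ of all mixed $k$-windows therefore has at most $4k^4$ elements.

By Lemma~\ref{lem:windows} and \eqref{eq:transversal},
\[
 \NN_\beta\subset\bigcup_{q\ge1}\ \limsup_{k\to\infty}\ \{\alpha>1:\dist(\alpha,Z_k)\le r_k^{1/q}\}.
\]
Since $\sum_kk^4r_k^{t/q}<\infty$ for all $t>0$, this proves (1).

For (2), fix $L<L'<\alpha_0$. Let $\alpha\in\NN_\beta$ with $\alpha\ge\alpha_0$, take the windows of Lemma~\ref{lem:windows}, and keep the notation $I,n,j,W'$. Consider a subcylinder $\tilde J$ of $I$ of depth $i$ contributing to $\mu_k^+(W)$. If it is not terminal, it is the image of a member of $\CC_i$, so $|\tilde J|\gtrsim\beta^{-L'i}|I|$. If it is terminal, its left endpoint is in $W$, so $|\tilde J|\ge|I|/2-4r_k\ge|I|/4$. In both cases,
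\begin{equation}\label{eq:dominated}
 \sigma_{\tilde J}\lesssim\beta^{-(\alpha_0-L')i}\sigma_I ,
\end{equation}
with a constant independent of $\alpha$. At most two cylinders of each depth contribute. Hence $\mu_k^+(W)\lesssim\sigma_I$, and there is $i_0=i_0(\beta,\alpha_0)$ such that the depths $i>i_0$ contribute at most $\sigma_I\le\mu_k^-(W)/2$ to $\mu_k^+(W)$. By \eqref{eq:cancel}, for large $k$ the interval $W'$ must then contain an endpoint $e\in(0,R_j)$ of a member of $\CC_{i_0}$. Pass to a subsequence along which $e$ is constant. We obtain
\[
 r_k^{\alpha-1-\varepsilon}\lesssim\mu_k^+(W)\lesssim\sigma_I\le e^{-1}\beta^{-(\alpha-1)n}.
\]
Since $W'$ contains both $e$ and $R_j/2$, it follows that, with $\eta=\varepsilon/(\alpha-1)$,
\begin{equation}\label{eq:close}
 |R_j-2e|\le2|W'|\le8\beta^{n-k}\lesssim\beta^{-\eta k},\qquad j<k .
\end{equation}

Let $m\le i_0$ be the first order at which $e$ is an endpoint. Only depths less than $m$ contribute to $\mu_k^-(W)$. Along a further subsequence, they form a fixed nonempty set $\Sigma\subset\{0,\ldots,m-1\}$. By \eqref{eq:close}, for fixed $i$ and large $k$, the contribution of depth $i$ to $\mu_k^+(W)$ is zero if $i<m$, and comes from the two members of $\CC_i$ containing $e$ if $i\ge m$. Multiply both masses by $\beta^{(\alpha-1)n}$ and let $k\to\infty$, using \eqref{eq:slopes} and the summable bound \eqref{eq:dominated}. By \eqref{eq:cancel}, the two limits agree:
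\[
 \sum_{i\ge m}\gamma_i\beta^{-\alpha i}=2\sum_{i\in\Sigma}\gamma_i\beta^{-\alpha i},
 \qquad\text{where }\gamma_i=\sum_{J\in\CC_i,\ e\in J}\frac1{|J\cap[0,2e]|}.
\]
After multiplication by $\beta^{\alpha m}$, the left side is nonincreasing in $\alpha$ and the right side is strictly increasing. Each of the finitely many pairs $(e,\Sigma)$ thus accounts for at most one $\alpha$. This proves (2).

For (3), let $\beta$ satisfy the conclusion of Lemma~\ref{lem:typical}. The choice $e=0$ shows that $\lambda(\beta)=0$. Any $\alpha\in\NN_\beta$ would then exceed $L=1$, and \eqref{eq:close} would hold for infinitely many $k$. This contradicts Lemma~\ref{lem:typical} applied with $\eta/2$.
\end{proof}

We do not know whether $\NN_\beta$ can be uncountable. By (2), this could happen only when $\lambda(\beta)>0$.

\section{Explicit examples}\label{sec:examples}
For an integer $q\ge2$, Nicolay's base $\beta_q$, defined by $\sum_{k\ge0}\beta_q^{-q^k}=1$, has $L=q$ \cite[Proposition~4.1]{Nicolay}. The same construction with faster growing gaps gives $L=\infty$. Let $\beta_*\in(1,2)$ be the solution of
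\[
 \sum_{k\ge1}\beta_*^{-k!}=1 .
\]
No proper suffix of this digit sequence has two adjacent $1$s. Its value is therefore at most $\beta_*^{-1}/(1-\beta_*^{-2})$, which is less than $1$ because $\beta_*^{-1}+\beta_*^{-2}<1$. So the expansion is greedy, $R_{k!}\asymp\beta_*^{-k\cdot k!}$, and $\lambda(\beta_*)=\infty$. Theorem~\ref{thm:spectrum} gives the following spectra.
\[
\begin{array}{c|c|c|c}
\text{base}&\text{range of }\alpha&\text{exponents}&D(u)\\ \hline
(1+\sqrt5)/2&\alpha>1&[1,\alpha]&(u-1)/(\alpha-1)\\
\beta_q&0<\alpha\le q&[\alpha/q,\alpha]&(qu/\alpha-1)/(q-1)\\
\beta_q&\alpha>q&[1,\alpha]&(u-1)/(\alpha-1)\\
\beta_*&\alpha>0&[0,\alpha]&u/\alpha
\end{array}
\]

The last example shows that the exceptional set in Theorem~\ref{thm:exceptional} cannot be omitted.

\begin{proposition}
If $b\ge4$ is an even integer, then $1+\log_b2\in\NN_b$.
\end{proposition}
\begin{proof}
For $\alpha=1+\log_b2$, we have $\sum_{n\ge1}b^{(1-\alpha)n}=1$. Since $b$ is even, for $|t|\le1/2$,
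\[
 f\bigl(\tfrac12+t\bigr)-\tfrac12=-|t|+\sum_{n\ge1}b^{-\alpha n}\phi(b^nt)
 =\sum_{n\ge1}b^{-\alpha n}\bigl(\phi(b^nt)-b^n|t|\bigr).
\]
The terms with $b^n|t|\le1/2$ vanish, and the others sum to $O(|t|^\alpha)$. Hence $h(1/2)=\alpha>1$. But $1/2$ is the midpoint of $[0,1]$, so $\omega_k(1/2)\ge1$ for large $k$, and $G(1/2)\le1$.
\end{proof}

\section{Comparison with the spectra of Nicolay and Allaart}\label{sec:comparison}
For $\alpha\le1$, Theorem~\ref{thm:pointwise} reduces to the identity $h=H$, which Nicolay proves more generally for nested partitions \cite[Theorem~1.4]{Nicolay}. If also $\lambda<\infty$, Theorem~\ref{thm:spectrum} is his Theorem~3.2, apart from the packing dimension. The case $\alpha\le1$, $\lambda=\infty$ needs only a modest change to his argument. The range $\alpha>1$ is where Lemma~\ref{lem:copy} and Proposition~\ref{prop:poly} are used in an essential way. Theorem~\ref{thm:spectrum} shows that his formula for the spectrum remains valid exactly for $\alpha\le1+\lambda$. Beyond that value the least exponent is $1$, whereas $H\ge\alpha/(1+\lambda)>1$ everywhere by Lemma~\ref{lem:geometry}(2), so the identity $h=H$ fails as well.

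When $\beta$ is an even integer, the tent of order zero is affine on each cylinder of order one, and $f$ is self-affine. Its Hausdorff spectrum then follows from Allaart \cite[Theorem~1.4]{Allaart}, and for $\beta=2$ from Ben Slimane \cite{BS}. For any other base, $1/2$ is interior to a cylinder of order one, and for a noninteger base the last such cylinder is not full. The cylinder decomposition then does not give a functional equation of the self-affine form. In particular, cancellation is no longer described by Allaart's finite list of conditions at the first subdivision points.

Finally, Fan and Wang \cite{FW} compute the dimension spectrum for the length of the cylinder containing a point, and Zheng, Wu and Li \cite{ZWL} show that its extreme level is residual. These results are the counterparts, for cylinder lengths, of the case $\alpha\le1+\lambda$ of Theorem~\ref{thm:spectrum}. Their level sets differ from the sets $X_u$ already for $\alpha\le1$ \cite[Section~5]{Nicolay}.

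\end{document}
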